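\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\len}{len}
\def\R{\mathbb{R}}
\def\ba{\bar{a}} \def\bb{\bar{b}} \def\bp{\bar{p}}
\def\bu{\bar{u}} \def\bv{\bar{v}} \def\bw{\bar{w}}
\def\bx{\bar{x}} \def\by{\bar{y}} \def\bz{\bar{z}}

\begin{document}
\title{Rough CAT(0) spaces and combings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buckley and Falk that compares the
rough CAT($\kappa$) conditions with one another, with Gromov hyperbolicity,
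and with CAT(0). It rests on the four-point inequality when $\kappa<0$, and
on one Euclidean identity when $\kappa=0$.
\end{abstract}

\maketitle

\section{Introduction}

Gromov hyperbolicity tolerates bounded errors but excludes the Euclidean
plane, whereas the CAT(0) condition admits the plane but tolerates no errors.
Buckley and Falk \cite{BF1} brought the two together by allowing an additive
constant in the CAT($\kappa$) inequality, applied to triangles whose sides are
short paths in the sense of V\"ais\"al\"a \cite{Va}. The resulting rough
CAT(0) spaces are bolic in the sense of Kasparov and Skandalis \cite{KS}, and
they have a boundary theory extending both classical ones \cite{BF2}.

The definition has several versions, which are compared in
\cite[Theorem~3.9]{BF1}. For $\kappa<0$, four of them are equivalent to Gromov
hyperbolicity. For $\kappa=0$, it does not matter whether the shortness of the
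sides is prescribed explicitly or left unspecified. Finally, the rough CAT(0)
spaces include all hyperbolic length spaces, all CAT(0) spaces, and some
spaces of neither kind. We reprove the whole of this theorem, stated below as
Theorem~\ref{T:main}, with explicit constants.

The original proof treats $\kappa<0$ by means of rough subembeddings of
quadruples, Alexandrov's lemma, and the Tripod Lemma. For $\kappa=0$ it uses a
planar estimate for short paths and two theorems on the rough uniqueness of
geodesics. Its example relies on a product theorem, which needs a compactness
argument to show that the coordinates of a short path move at almost
proportional rates. Buckley and Hanson \cite{BHn} later obtained a second proof
of one of the equivalences for $\kappa=0$, through rough subembeddings of
$n$-tuples and an induction involving the gluing of polygons. We need none of
these tools. The only nontrivial fact that we quote is that the hyperbolic
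plane is Gromov hyperbolic.

In Section~\ref{S:rcatk} we state the theorem and settle the case $\kappa<0$.
The four-point inequality shows that a comparison estimate passes from the
endpoints of a side to all of its points. Two applications of this fact give
the rough CAT($\kappa$) inequality, for all $\kappa\le0$ at once. The converse
comes from adding two instances of the same four-point inequality.

In Section~\ref{S:rcat0} we show that the rough CAT(0) inequality need only be
tested on \emph{one} map $[0,1]\to X$ for each pair of points of a finite set.
These maps need not be short, or even continuous. This criterion gives the
equivalences for $\kappa=0$. In Section~\ref{S:examples} it also handles CAT(0)
spaces and products, since we are now free to test on geodesics in the first
case and coordinatewise in the second.

Several ideas are borrowed. Comparing a short side with a better path between
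the same endpoints is the idea behind \cite[Theorem~4.2]{BF1}, and the example
$S^1\times\R^2$ is also from \cite{BF1}. The identity \eqref{E:Delta} is
classical, and is used in this setting in \cite{BHn}, as are constant speed
parametrizations of the sides. Passing through a point on the common side of
two triangles is the usual way to prove four-point conditions; see
\cite[II.1.11]{BH} and \cite[Theorem~3.18]{BF1}. Estimates of the type
\eqref{E:tripod} are folklore in hyperbolic geometry, and the idea of imposing
curvature conditions on selected paths only comes from the theory of combings
\cite{AB}, \cite{DL}.

\section{Preliminaries}\label{S:prelims}

Throughout, $(X,d)$ is a metric space, and $\vee$ and $\wedge$ denote maximum
and minimum. For $h\ge0$, an \emph{$h$-short segment} $[a,b]_h$ is a path from
$a$ to $b$ of length at most $d(a,b)+h$. A point $u\in[a,b]_h$ is understood
to come with a parameter value, so that it divides the path into subpaths
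$[a,u]_h$ and $[u,b]_h$. We call $X$ a \emph{length space} if $h$-short
segments exist for all $a,b$ and all $h>0$, and a \emph{geodesic space} if they
also exist for $h=0$.

We call $X$ \emph{$\delta$-hyperbolic} if, for all $x,w,y,z\in X$,
\begin{equation}\label{E:4pt}
d(x,w)+d(y,z)\le
\bigl(d(x,y)+d(w,z)\bigr)\vee\bigl(d(x,z)+d(w,y)\bigr)+2\delta\,.
\end{equation}
This is the usual inequality for Gromov products, written out in terms of
distances. \emph{Gromov hyperbolic} means $\delta$-hyperbolic for some
$\delta\ge0$.

The model space $M^2_\kappa$ is the Euclidean plane if $\kappa=0$, and the
hyperbolic plane of curvature $\kappa$ if $-\infty<\kappa<0$. As in
\cite{BF1}, $M^2_{-\infty}$ is the union of the two coordinate axes of $\R^2$
with its length metric. Distance in a model space is written $|p-q|$. For
$\kappa<0$, the space $M^2_\kappa$ is $\delta_\kappa$-hyperbolic: we may take
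$\delta_\kappa=(\log2)/\sqrt{-\kappa}$ for finite $\kappa$ \cite{NS}, and
$\delta_{-\infty}=0$ because $M^2_{-\infty}$ is a tree.

A \emph{comparison triangle} for $x,y,z\in X$ is a geodesic triangle in
$M^2_\kappa$ whose vertices $\bx,\by,\bz$ have the same mutual distances as
$x,y,z$. One always exists. When $\kappa=0$ and $s,t\in[0,1]$, we write
$\Delta_{xyz}(s,t)$ for the distance from $(1-s)\bx+s\by$ to $(1-t)\bx+t\bz$.
Expanding $|s(\by-\bx)-t(\bz-\bx)|^2$ gives
\begin{equation}\label{E:Delta}
\Delta_{xyz}(s,t)^2=s(s-t)\,d(x,y)^2+t(t-s)\,d(x,z)^2+st\,d(y,z)^2\,.
\end{equation}
A geodesic space is \emph{CAT(0)} if
$d(\sigma(s),\tau(t))\le\Delta_{xyz}(s,t)$ whenever $\sigma,\tau:[0,1]\to X$
are constant speed geodesics from $x$ to $y$ and from $x$ to $z$. Taking $y=z$
and $s=t$ shows that geodesics in such a space are unique.

\section{Rough CAT($\kappa$) spaces and hyperbolicity}\label{S:rcatk}

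We first recall the definitions of \cite{BF1}. Fix $-\infty\le\kappa\le0$.

\begin{defn}
An \emph{$h$-short triangle} $T_h(x,y,z)$ consists of three sides $[x,y]_h$,
$[y,z]_h$, $[z,x]_h$; the vertices need not be distinct. Fix a comparison
triangle for $x,y,z$ in $M^2_\kappa$. A \emph{comparison point} for a point $u$
of a side $[a,b]_h$ is a point $\bu$ of the corresponding side $[\ba,\bb]$ such
that
$$
|\ba-\bu|\le\len([a,u]_h)\quad\text{and}\quad|\bu-\bb|\le\len([u,b]_h)\,.
$$
\end{defn}

The two lengths add up to at most $|\ba-\bu|+|\bu-\bb|+h$, and so
\begin{equation}\label{E:comp}
d(a,u)\le|\ba-\bu|+h\quad\text{and}\quad d(u,b)\le|\bu-\bb|+h\,.
\end{equation}

\begin{defn}
Let $C>0$. A length space $X$ is \emph{$C$-rCAT$(\kappa;*)$} if there is a
function $H:X^3\to(0,\infty)$ such that every triangle $T_h(x,y,z)$ with
$h\le H(x,y,z)$ satisfies
$$ d(u,v)\le|\bu-\bv|+C $$
for all $u,v$ on different sides and all comparison points $\bu,\bv$. It is
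\emph{$C$-rCAT$(\kappa)$} if we can take
\begin{equation}\label{E:H}
H(x,y,z)=\frac{1}{1\vee d(x,y)\vee d(x,z)\vee d(y,z)}\,.
\end{equation}
The \emph{weak} versions of these conditions require the inequality only
between the vertex $x$ and the points of the opposite side. We drop $C$ from
the notation when its value does not matter.
\end{defn}

Of these four conditions, $C$-rCAT$(\kappa)$ plainly implies the others, and
weak $C$-rCAT$(\kappa;*)$ is implied by the others.

\begin{thm}[Buckley and Falk]\label{T:main}
\mbox{}
\begin{enumerate}
\item Let $-\infty\le\kappa<0$. A $\delta$-hyperbolic length space is
  $(4\delta+2)$-rCAT$(\kappa)$, and a weak $C$-rCAT$(\kappa;*)$ space is
  $(C+2\delta_\kappa)$-hyperbolic. Thus for length spaces, each of the four
  conditions is quantitatively equivalent to Gromov hyperbolicity.
\item A $C$-rCAT$(0;*)$ space is $(3C+2\sqrt2)$-rCAT$(0)$, and a weak
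  $C$-rCAT$(0;*)$ space is weak $(2C+\sqrt2)$-rCAT$(0)$. Thus rCAT$(0)$ is
  quantitatively equivalent to rCAT$(0;*)$, and likewise for the weak versions.
\item All Gromov hyperbolic length spaces and all CAT$(0)$ spaces are
  rCAT$(0)$. There is a proper geodesic rCAT$(0)$ space that is neither Gromov
  hyperbolic nor CAT$(0)$.
\end{enumerate}
\end{thm}

Propositions~\ref{P:hyp} and~\ref{P:converse} prove (a), and
Theorem~\ref{T:comb} proves (b). Part (c) consists of the case $\kappa=0$ of
Proposition~\ref{P:hyp}, together with Examples~\ref{X:cat0}
and~\ref{X:cylinder}. We begin with a lemma.

\begin{lem}\label{L:step}
Let $X$ be $\delta$-hyperbolic, and let $\bu\in[\ba,\bb]$ be a comparison point
for $u\in[a,b]_h$. Suppose that $w\in X$, $\bw\in M^2_\kappa$, and $K\ge0$
satisfy
$$ d(w,a)\le|\bw-\ba|+K\quad\text{and}\quad d(w,b)\le|\bw-\bb|+K\,. $$
Then $d(w,u)\le|\bw-\bu|+K+2\delta+h$.
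\end{lem}

\begin{proof}
By \eqref{E:comp} and the triangle inequality,
\begin{align*}
d(w,a)+d(u,b)&\le|\bw-\bu|+|\bu-\ba|+|\bu-\bb|+K+h\\
&=|\bw-\bu|+d(a,b)+K+h\,.
\end{align*}
By symmetry, $d(w,b)+d(u,a)$ has the same upper bound. By \eqref{E:4pt},
$d(w,u)+d(a,b)$ exceeds this bound by at most $2\delta$.
\end{proof}

\begin{prop}\label{P:hyp}
A $\delta$-hyperbolic length space is $(4\delta+2)$-rCAT$(\kappa)$ for every
$-\infty\le\kappa\le0$.
\end{prop}

\begin{proof}
Let $u,v$ be points of an $h$-short triangle, $h\le1$, with comparison points
$\bu,\bv$. Lemma~\ref{L:step}, applied with $K=0$ to the side containing $v$,
gives $d(w,v)\le|\bw-\bv|+2\delta+h$ for each vertex $w$. We may therefore
apply the lemma to the side containing $u$, with $w=v$ and $K=2\delta+h$. This
gives $d(u,v)\le|\bu-\bv|+4\delta+2h$.
\end{proof}

\begin{prop}\label{P:converse}
If $-\infty\le\kappa<0$, then a weak $C$-rCAT$(\kappa;*)$ space is
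$K$-hyperbolic, where $K:=C+2\delta_\kappa$.
\end{prop}

\begin{proof}
Fix $x,w,y,z\in X$, and let $l:=d(y,z)$. By the triangle inequality, there are
$s,t\ge0$ with
\begin{equation}\label{E:st}
s+t=l\quad\text{and}\quad d(x,y)-s=d(x,z)-t\,.
\end{equation}
Let $h:=H(x,y,z)\wedge H(w,y,z)$, choose a segment $[y,z]_h$, and let $u$ be
its point at arclength $s$ from $y$.

For $p\in\{x,w\}$, complete this segment to a triangle $T_h(p,y,z)$. The point
$\bu\in[\by,\bz]$ with $|\by-\bu|=s$ and $|\bu-\bz|=t$ is a comparison point
for $u$, so $d(p,u)\le|\bp-\bu|+C$. Estimating $|\bp-\bu|+l$ by \eqref{E:4pt}
in $M^2_\kappa$, we obtain
\begin{equation}\label{E:tripod}
d(p,u)\le\bigl(d(p,y)-s\bigr)\vee\bigl(d(p,z)-t\bigr)+K\,.
\end{equation}
For $p=x$, the two terms of the maximum are equal by \eqref{E:st}, so we may
use whichever we please. Adding the inequalities for $p=x$ and $p=w$ therefore
gives
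$$
d(x,w)\le\bigl(d(x,z)-t+d(w,y)-s\bigr)\vee\bigl(d(x,y)-s+d(w,z)-t\bigr)+2K\,.
$$
Since $s+t=d(y,z)$, this is \eqref{E:4pt} with $\delta=K$.
\end{proof}

\section{Rough CAT(0) and combings}\label{S:rcat0}

From now on, $\kappa=0$.

\begin{defn}
Let $C\ge0$ and $F\subset X$. A \emph{$C$-combing} of $F$ is a family of maps
$\sigma_{xy}:[0,1]\to X$, for $x,y\in F$, such that $\sigma_{xy}(1)=y$ and
\begin{equation}\label{E:comb}
d(\sigma_{xy}(s),\sigma_{xz}(t))\le\Delta_{xyz}(s,t)+C
\end{equation}
for all $x,y,z\in F$ and $s,t\in[0,1]$. For a \emph{weak $C$-combing}, we
require \eqref{E:comb} only when $s=1$. We say that $X$ \emph{has (weak)
$C$-combings} if each of its finite subsets has one.
\end{defn}

Although no regularity is asked of these maps, the next lemma shows that short
segments must stay close to them.

\begin{lem}\label{L:close}
Let $v\in[x,z]_h$ have the comparison point $\bv=(1-t)\bx+t\bz$, where
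$h\le1/(1\vee d(x,z))$. If $\sigma$ is a weak $C$-combing of a set containing
$x$, $v$, and $z$, then $d(v,\sigma_{xz}(t))\le C+\sqrt2$.
\end{lem}

\begin{proof}
Let $l:=d(x,z)$. By \eqref{E:Delta} and \eqref{E:comp},
\begin{align*}
\Delta_{xvz}(1,t)^2&=(1-t)\,d(x,v)^2+t\,d(v,z)^2-t(1-t)l^2\\
&\le(1-t)(tl+h)^2+t\bigl((1-t)l+h\bigr)^2-t(1-t)l^2\\
&=4t(1-t)lh+h^2\le2\,.
\end{align*}
Since $v=\sigma_{xv}(1)$, the lemma follows from \eqref{E:comb}.
\end{proof}

\begin{thm}\label{T:comb}
Let $X$ be a length space.
\begin{enumerate}
\item If $X$ is (weak) $C$-rCAT$(0;*)$, then it has (weak) $C$-combings.
\item If $X$ has $C$-combings, then it is $(3C+2\sqrt2)$-rCAT$(0)$. If it has
  weak $C$-combings, then it is weak $(2C+\sqrt2)$-rCAT$(0)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), let $F$ be finite and let $h>0$ be the minimum of $H$ on $F^3$. Take
$\sigma_{xy}$ to be an $h$-short segment from $x$ to $y$, of constant speed on
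$[0,1]$. Then $\sigma_{xy}$, $\sigma_{yz}$, and the reverse of $\sigma_{xz}$
form an $h$-short triangle. Because the speeds are constant, $(1-s)\bx+s\by$
and $(1-t)\bx+t\bz$ are comparison points for $\sigma_{xy}(s)$ and
$\sigma_{xz}(t)$. Thus \eqref{E:comb} is an instance of the $C$-rCAT$(0;*)$
inequality. For $s=1$, it is an instance of the weak inequality at the vertex
$y$.

For (b), consider a triangle $T_h(x,y,z)$ with $h$ at most the quantity in
\eqref{E:H}, and points $u,v$ on different sides. After relabeling,
$u\in[x,y]_h$ and $v\in[x,z]_h$, with comparison points $\bu=(1-s)\bx+s\by$ and
$\bv=(1-t)\bx+t\bz$. Let $\sigma$ be a $C$-combing of $\{x,y,z,u,v\}$. By
Lemma~\ref{L:close} and \eqref{E:comb},
\begin{align*}
d(u,v)&\le d(u,\sigma_{xy}(s))+d(\sigma_{xy}(s),\sigma_{xz}(t))
  +d(\sigma_{xz}(t),v)\\
&\le(C+\sqrt2)+(|\bu-\bv|+C)+(C+\sqrt2)\,.
\end{align*}
In the weak case we may assume that $u=y$ and $s=1$. The first term is then
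zero, and a weak combing suffices for the other two.
\end{proof}

\section{Examples}\label{S:examples}

\begin{exa}\label{X:cat0}
In a CAT(0) space, the constant speed geodesics form a $0$-combing, by
definition. Hence every CAT(0) space is $2\sqrt2$-rCAT(0), by
Theorem~\ref{T:comb}(b).
\end{exa}

We give a product $X_1\times X_2$ the $l^2$-metric, so that
$d(x,y)^2=d(x_1,y_1)^2+d(x_2,y_2)^2$.

\begin{lem}\label{L:product}
If $X_i$ has $C_i$-combings for $i=1,2$, then $X_1\times X_2$ has
$\sqrt{C_1^2+C_2^2}$-combings.
\end{lem}

\begin{proof}
Given a finite set $F\subset X_1\times X_2$, take a $C_i$-combing $\sigma^i$ of
its projection to $X_i$, and let
$\sigma_{xy}:=(\sigma^1_{x_1y_1},\sigma^2_{x_2y_2})$. Write
$\Delta_i:=\Delta_{x_iy_iz_i}(s,t)$. By the triangle inequality in $\R^2$,
\begin{align*}
d(\sigma_{xy}(s),\sigma_{xz}(t))
&\le\sqrt{(\Delta_1+C_1)^2+(\Delta_2+C_2)^2}\\
&\le\sqrt{\Delta_1^2+\Delta_2^2}+\sqrt{C_1^2+C_2^2}\,.
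\end{align*}
The right side of \eqref{E:Delta} is linear in the squared distances, so
$\Delta_1^2+\Delta_2^2=\Delta_{xyz}(s,t)^2$.
\end{proof}

\begin{exa}\label{X:cylinder}
Let $X:=S^1\times\R^2$, where $S^1$ is the unit circle with its length metric.
This is a proper geodesic space. The circle has diameter $\pi$, so the constant
maps $\sigma_{xy}\equiv y$ form a $\pi$-combing of it. The plane has
$0$-combings. By Lemma~\ref{L:product} and Theorem~\ref{T:comb}(b), $X$ is
$(3\pi+2\sqrt2)$-rCAT(0).

The space $X$ is not CAT(0), since antipodal points of $S^1\times\{0\}$ are
joined by two geodesics. Nor is it $\delta$-hyperbolic for any $\delta$: it
contains an isometric copy of $\R^2$, and the vertices of a square of side $r$
violate \eqref{E:4pt} once $(\sqrt2-1)r>\delta$. This completes the proof of
Theorem~\ref{T:main}.
\end{exa}

\begin{rem}
A product of length spaces is a length space \cite[I.5.3]{BH}. Thus
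Theorem~\ref{T:comb} and Lemma~\ref{L:product} also show that the product of
any two $C$-rCAT$(0;*)$ spaces is $(3\sqrt2\,C+2\sqrt2)$-rCAT(0). This recovers
the closure of the rough CAT(0) class under products, first proved in
\cite[Theorem~5.1]{BF1}.
\end{rem}

\end{document}
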